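\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usetikzlibrary{decorations.markings}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\GL}{\mathfrak{gl}}

\tikzset{arr/.style={blue,postaction={decorate},
  decoration={markings,mark=at position .55 with {\arrow{stealth}}}}}
\newcommand{\frag}[1]{\begin{tikzpicture}[baseline=-.5ex,scale=.9]
  \draw[->,thick] (-1,0)--(1,0);
  \coordinate[label=left:$a$] (a) at (-.6,-.8);
  \coordinate[label=right:$b$] (b) at (.6,.8);
  \coordinate[label=left:$c$] (c) at (-.6,.8);
  \coordinate[label=right:$d$] (d) at (.6,-.8);
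  #1\end{tikzpicture}}
\newcommand{\via}[3]{\draw[arr] (#1)--(#2,0);\draw[arr] (#2,0)--(#3);
  \fill (#2,0) circle (1.5pt);}

\title{A short proof of the recursion for the $\GL_N$ weight system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Following a proposal of M.~Kazarian, Z.~Yang extended the $\GL_N$ weight system from chord diagrams to permutations. He showed that the extension obeys a recursion, whose output is one polynomial in $N$ and the Casimir elements serving all $N$. We give a short self-contained proof of this result. The recurrence, together with its exceptional cases, is read off as a single formula from the commutator of two matrix units. The independence of the answer from the course of the computation, which earlier proofs derive from the structure of the center of the universal enveloping algebra, is obtained by inspecting one coefficient of one polynomial. We use neither the Poincar\'e--Birkhoff--Witt theorem, nor the Harish-Chandra isomorphism, nor symmetric functions.
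\end{abstract}

\tableofcontents

\section{List of Symbols}

\begin{tabular}{cp{0.75\textwidth}}
$E_{ab}$ & the matrix units, which form a basis of $\GL_N$\\
$U(\GL_N)$ & the universal enveloping algebra of $\GL_N$ over $\BC$\\
$C_1,C_2,\dots$ & the Casimir elements, or variables standing for them\\
$\sigma,\tau$ & permutations; products are read from right to left\\
$\partial_j\tau$ & the result of erasing the vertex $j$ from $\tau$\\
$\lambda$, $|\lambda|$ & a partition $(\lambda_1,\dots,\lambda_r)$ and the sum of its parts\\
$\gamma_\lambda$ & the concatenation of standard cycles of lengths $\lambda_1,\dots,\lambda_r$\\
$C_\lambda$ & the product $C_{\lambda_1}\cdots C_{\lambda_r}$\\
$w_{\GL_N}$, $w_\GL$ & the $\GL_N$ weight system and its universal version\\
\end{tabular}

\section{Introduction}

Finite type knot invariants are governed by weight systems, that is, by solutions of the $4$-term relations on chord diagrams. A construction of D.~Bar-Natan and M.~Kontsevich~\cite{BN,Kon} produces such a solution from every metrized Lie algebra. Its values are defined by long sums in a noncommutative algebra and are hard to find directly.

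For $\GL_N$, this difficulty was resolved by Z.~Yang~\cite{Y}, who developed an idea of M.~Kazarian; see also the survey~\cite{KL}. Once the weight system is extended to all permutations, it satisfies a recursion (Theorem~\ref{t:main} below), and the recursion defines a universal polynomial in $N,C_1,C_2,\dots$ (Corollary~\ref{c:univ}).

The known proof has three steps. First, the recurrence is derived from the commutation relations, with a second computation for an exceptional configuration. Next, the permuted elements are sorted, which shows that the recursion terminates. Finally, one must show that different ways of sorting give the same polynomial. This step, implicit in~\cite{Y} and explained in~\cite[\S\S1.3, 2.1]{KY}, is the only one that is not elementary. It rests on the theorem that $C_1,\dots,C_N$ are algebraically independent generators of the center of $U(\GL_N)$, see~\cite{Zh}. The usual proofs of that independence go through the Poincar\'e--Birkhoff--Witt theorem and symmetric polynomials.

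We simplify the first and the third steps. The second is as short as one could wish, and we take it from~\cite{Y} unchanged.

In the first step the gain is modest. Both smaller terms of the recurrence come from \emph{one} permutation, by erasing one or the other of two vertices. Written this way, the recurrence is a one-line identity that covers all the exceptional configurations. Erasing a vertex is a partial trace, and the closest earlier formula is the one with partial traces that M.~Zaitsev~\cite[\S4.2]{Za} uses as an axiom for a quantum weight system on Hecke algebras.

In the third step the structure theory is removed altogether. We let $U(\GL_N)$ act on polynomials and observe that a suitable coefficient counts the ways to conjugate one permutation into another. This count is all that is needed. The action itself is classical: it defines the Koszul map~\cite{Kos,BT}, which is inverse to G.~Olshanski's special symmetrization~\cite[\S14]{OO}. No theorem about these maps is used.

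As a result, the whole proof relies only on the defining relations of $U(\GL_N)$. For completeness, we also prove centrality and cyclic invariance, which are stated in~\cite{Y} before the main theorem. We do so by the standard invariant tensor argument; other proofs of cyclic invariance are given in~\cite{KY,KKLS}.

Sec.~\ref{sec:def} contains the definition of the weight system and these two properties. In Sec.~\ref{sec:rec}, we prove the recursion. In Sec.~\ref{sec:univ}, we show that it defines a universal polynomial.

\section{Definition of $\GL_N$ weight system on permutations}\label{sec:def}

The algebra $U(\GL_N)$ has generators $E_{ab}$, $1\le a,b\le N$, and defining relations
\begin{equation}\label{e:comm}
[E_{ab},E_{cd}]=E_{ad}\,\delta_{cb}-\delta_{ad}\,E_{cb}.
\end{equation}

\begin{definition}[\cite{Y}]
The value of the \emph{$\GL_N$ weight system} on $\sigma\in S_m$, $m\ge0$, is
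\begin{equation}\label{e:def}
w_{\GL_N}(\sigma)=\sum_{i_1,\dots,i_m=1}^N
E_{i_1i_{\sigma(1)}}E_{i_2i_{\sigma(2)}}\cdots E_{i_mi_{\sigma(m)}}\in U(\GL_N).
\end{equation}
The \emph{Casimir element} $C_k=\sum E_{i_1i_2}E_{i_2i_3}\cdots E_{i_ki_1}$ is the value on the \emph{standard cycle} $(1\ 2\ \cdots\ k)$.
\end{definition}

A chord diagram with a base point is an involution without fixed points. A chord with ends $p,q$ contributes to~\eqref{e:def} the factors $E_{i_pi_q}$ and $E_{i_qi_p}$, which run over dual bases for the form $\operatorname{Tr}(xy)$. On chord diagrams, therefore, \eqref{e:def} is the weight system of Bar-Natan and Kontsevich.

\begin{claim}\label{c:central}
The element $w_{\GL_N}(\sigma)$ is central. It does not change if the first factor in~\eqref{e:def} is moved to the end, that is, if $\sigma$ is conjugated by a cyclic shift.
\end{claim}

\begin{proof}
Let $m\ge1$ and $x\in\GL_N$. The tensor $T=\sum E_{i_1i_{\sigma(1)}}\otimes\dots\otimes E_{i_mi_{\sigma(m)}}$ acts on $(\BC^N)^{\otimes m}$ by permuting the factors, so it commutes with $\sum 1\otimes\dots\otimes x\otimes\dots\otimes1$. In other words, the $m$ tensors obtained by applying $[x,\cdot\,]$ to one factor of $T$ add up to zero. Multiplying the factors in $U(\GL_N)$, we get $[x,w_{\GL_N}(\sigma)]=0$.

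If we multiply only the last $m-1$ factors, then $T$ becomes $\sum E_{cd}\otimes u_{cd}$ with $u_{cd}\in U(\GL_N)$, and the same identity reads
\[
\sum_{c,d}\bigl([x,E_{cd}]\otimes u_{cd}+E_{cd}\otimes[x,u_{cd}]\bigr)=0.
\]
For $x=E_{ab}$, the terms with first factor $E_{ab}$ give $[E_{ab},u_{ab}]=u_{aa}-u_{bb}$. Summation over $a,b$ yields $\sum E_{ab}u_{ab}=\sum u_{ab}E_{ab}$, which is the second assertion.
\end{proof}

\section{The recursion for permutations}\label{sec:rec}

As in~\cite{Y}, we draw $\tau\in S_m$ as a digraph with the vertices $1,\dots,m$ on a horizontal line and the edges $j\to\tau(j)$. To \emph{concatenate} permutations is to put their digraphs one after another. For a partition $\lambda=(\lambda_1,\dots,\lambda_r)$, let $\gamma_\lambda$ be the concatenation of the standard cycles of lengths $\lambda_1,\dots,\lambda_r$, and let $C_\lambda=C_{\lambda_1}\cdots C_{\lambda_r}$.

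\begin{definition}[erasing a vertex]
For $\tau\in S_m$, let $\partial_j\tau$ be the element of $S_{m-1}$ obtained by striking $j$ out of the cycle notation of $\tau$ and renumbering the other vertices in their order. If this empties a cycle, that is, if $\tau(j)=j$, then the result is taken with coefficient $N$. Functions on permutations are extended to such multiples linearly.
\end{definition}

\begin{theorem}[Yang~\cite{Y}]\label{t:main}
For every $N\ge1$, the function $w=w_{\GL_N}$ satisfies the following relations:
\begin{enumerate}
\item[\rm(i)] it equals $1$ on the empty permutation;
\item[\rm(ii)] it takes concatenations to products;
\item[\rm(iii)] it equals $C_k$ on the standard cycle of length $k$;
\item[\rm(iv)] {\rm(\textbf{Recurrence Rule})} for every $\sigma\in S_m$ and every $s=(k\ \,k{+}1)$, $1\le k<m$,
\begin{equation}\label{e:rule}
w(\sigma)-w(s\sigma s)=w\bigl(\partial_{k+1}(\sigma s)\bigr)-w\bigl(\partial_k(\sigma s)\bigr).
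\end{equation}
\end{enumerate}
These relations form a recursion: by steps that do not depend on $N$, they reduce $w(\sigma)$ to a polynomial in $N,C_1,\dots,C_m$ with integer coefficients.
\end{theorem}

\begin{proof}
Relations (i) and (iii) hold by definition, and (ii) holds because the two parts of a concatenation share no summation index.

Put $\tau=\sigma s$. Exchanging the names of $i_k$ and $i_{k+1}$ shows that $w(s\sigma s)$ is the sum~\eqref{e:def} with its $k$th and $(k+1)$st factors interchanged. Hence the left-hand side of~\eqref{e:rule} is the sum~\eqref{e:def} with these two factors replaced by their commutator, which by~\eqref{e:comm} is
\[
E_{i_ki_{\tau(k)}}\,\delta_{i_{k+1}i_{\tau(k+1)}}-\delta_{i_ki_{\tau(k)}}\,E_{i_{k+1}i_{\tau(k+1)}}.
\]
The other factors are the same for $\sigma$ and $\tau$. Now, writing $\delta$ for $E$ in the $j$th factor of $w(\tau)$ gives $w(\partial_j\tau)$: summation over $i_j$ replaces the other occurrence of $i_j$ by $i_{\tau(j)}$ or, if $\tau(j)=j$, produces the factor $N$. This proves~\eqref{e:rule}.

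A permutation $\sigma$ of cycle type $\lambda$ is conjugate to $\gamma_\lambda$, and the transpositions $(k\ \,k{+}1)$ generate $S_m$. Adding up instances of~\eqref{e:rule}, we therefore express $w(\sigma)$ as $w(\gamma_\lambda)=C_\lambda$ plus a $\BZ[N]$-linear combination of values on $S_{m-1}$. Induction on $m$ completes the proof.
\end{proof}

\begin{remark}
In~\cite{Y}, the rule is stated as two pictures, and both are instances of~\eqref{e:rule}. If $\sigma$ contains the paths $a\to k\to b$ and $c\to k+1\to d$, with $a,b,c,d\notin\{k,k+1\}$, then $\sigma s$ contains $a\to k\to d$ and $c\to k+1\to b$. In this case \eqref{e:rule} is the first picture:
\[
\frag{\via{a}{-.3}{b}\via{c}{.3}{d}}-\frag{\via{a}{.3}{b}\via{c}{-.3}{d}}
=\frag{\via{a}{0}{d}\draw[arr] (c) to[bend right] (b);}
-\frag{\via{c}{0}{b}\draw[arr] (a) to[bend left] (d);}.
\]
If $\sigma$ contains $c\to k+1\to k\to b$, then $\sigma s$ fixes $k$ and contains $c\to k+1\to b$. Erasing $k+1$ leaves the edge $c\to b$ and a fixed point, which contributes the central factor $C_1$. Erasing $k$ leaves the path $c\to\bullet\to b$ and the factor $N$. This is the second picture. The proof above made no assumption on $\sigma$, so the remaining configurations, such as $\sigma(k)=k$ or $\sigma(k)=k+1$, are covered as well.
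\end{remark}

\begin{example}
Let $s=(2\ 3)$. For $\sigma=(1\ 3\ 2)$, we have $s\sigma s=(1\ 2\ 3)$ and $\sigma s=(1\ 3)(2)$, whence
\[
w((1\ 3\ 2))=C_3+w((1)(2))-Nw((1\ 2))=C_3+C_1^2-NC_2.
\]
For two crossing chords, $\sigma=(1\ 3)(2\ 4)$, we have $s\sigma s=(1\ 2)(3\ 4)$ and $\sigma s=(1\ 3\ 4\ 2)$, whence
\[
w((1\ 3)(2\ 4))=C_2^2+w((1\ 3\ 2))-w((1\ 2\ 3))=C_2^2+C_1^2-NC_2.
\]
Both values agree with those in~\cite{Y}.
\end{example}

\section{The universal $\GL$ weight system}\label{sec:univ}

Consider the ring $\BC[N,C_1,C_2,\dots]$ of polynomials in independent variables. To \emph{specialize} a polynomial is to substitute a positive integer for $N$ and the Casimir elements of the corresponding algebra $U(\GL_N)$ for the $C_k$. These elements commute by Claim~\ref{c:central}, so each specialization is a ring homomorphism.

\begin{claim}\label{c:zero}
A nonzero polynomial $P=\sum_\lambda a_\lambda(N)\,C_\lambda$ has a nonzero specialization.
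\end{claim}

\begin{proof}
Among the partitions $\mu$ with $a_\mu\ne0$, choose one with the greatest $m=|\mu|$. Put $\tau=\gamma_\mu$, and fix an integer $N>m$ with $a_\mu(N)\ne0$.

On polynomials in commuting variables $x_{ab}$, $1\le a,b\le N$, consider the derivations $D_{ab}$ defined by $D_{ab}(x_{cd})=\delta_{cb}\,x_{ad}$. They act on each column of variables as matrix units, so they satisfy~\eqref{e:comm}. Therefore
\begin{align*}
[x_{ab}+D_{ab},\,x_{cd}+D_{cd}]&=D_{ab}(x_{cd})-D_{cd}(x_{ab})+[D_{ab},D_{cd}]\\
&=(x_{ad}+D_{ad})\,\delta_{cb}-\delta_{ad}\,(x_{cb}+D_{cb}),
\end{align*}
and $E_{ab}\mapsto x_{ab}+D_{ab}$ defines an action of $U(\GL_N)$. Since $D_{ab}$ preserves degrees, for $\sigma\in S_n$ we have
\[
w_{\GL_N}(\sigma)\cdot1=\sum_{i_1,\dots,i_n=1}^N x_{i_1i_{\sigma(1)}}\cdots x_{i_ni_{\sigma(n)}}+(\text{terms of degree}<n).
\]

Look at the coefficient of $x_{1\tau(1)}\cdots x_{m\tau(m)}$ in this polynomial. It is zero if $n<m$. If $n=m$, a summand equals this monomial exactly when $g\colon k\mapsto i_k$ is a permutation of $1,\dots,m$ with $g\sigma=\tau g$. Thus the coefficient is the number of permutations conjugating $\sigma$ into $\tau$.

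Since $C_\lambda=w_{\GL_N}(\gamma_\lambda)$ and permutations of different cycle types are not conjugate, only the term $\lambda=\mu$ contributes to this coefficient in $P\cdot1$. Its contribution is a positive multiple of $a_\mu(N)\ne0$.
\end{proof}

\begin{corollary}[Yang~\cite{Y}]\label{c:univ}
For each $\sigma\in S_m$, exactly one polynomial $w_\GL(\sigma)$ specializes to $w_{\GL_N}(\sigma)$ for all $N\ge1$, and it lies in $\BZ[N,C_1,\dots,C_m]$. The function $w_\GL$ is the unique solution of {\rm(i)--(iv)} with values in $\BC[N,C_1,C_2,\dots]$. In particular, all ways of running the recursion give the same polynomial. This polynomial is unchanged when $\sigma$ is conjugated by a cyclic shift.
\end{corollary}

\begin{proof}
Theorem~\ref{t:main} supplies such a polynomial. By Claim~\ref{c:zero}, two polynomials with the same specializations are equal. Hence $w_\GL(\sigma)$ is unique, and relations (i)--(iv) and cyclic invariance, which hold after every specialization, hold for $w_\GL$. The recursion uses only (i)--(iv), so these relations have no other solution.
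\end{proof}

\begin{remark}
In the same way, $w_\GL$ inherits every polynomial identity common to all the $w_{\GL_N}$. For instance, a fixed point in any position contributes the factor $C_1$, and the $4$-term relations hold on chord diagrams.
\end{remark}

\end{document}
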